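\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cat}{\mathrm{CAT}}

\begin{document}

\title{Testing curvature in tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elder and McCammond proved that one can decide whether a finite
$M_\kappa$-complex is locally $\cat(\kappa)$. In this article we give a
short proof of their theorem. When the tangent cone at a vertex is
$\cat(0)$, its distances can be measured along paths which use each cell
at most once. This turns the curvature condition into a single
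first-order formula over the reals, to which Tarski's theorem applies.
\end{abstract}

\maketitle
\tableofcontents

In this article we give a short proof of the main theorem of Elder and
McCammond \cite{ElMc}, for all curvatures and in all dimensions.

\begin{thmA}[Elder--McCammond]
It is algorithmically decidable whether a given finite
$M_\kappa$-complex is locally $\cat(\kappa)$.
\end{thmA}

The argument yields a stronger statement, in which one test serves for
every metric on a given simplicial complex. Define the \emph{parameter}
of an edge of length $\ell$ to be $\cosh\ell$, $\ell^2$ or $\cos\ell$,
according as $\kappa$ is $-1$, $0$ or $1$.

\begin{thmB}
Given $\kappa\in\{-1,0,1\}$ and a finite abstract simplicial complex
$K$, one can compute a boolean combination $\Phi$ of integer polynomial
equations and inequalities such that an $M_\kappa$-structure on $K$ is
locally $\cat(\kappa)$ exactly when its edge parameters satisfy $\Phi$.
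\end{thmB}

The proof in \cite{ElMc}, which is the only earlier one we know that
covers all dimensions, searches the links for short closed geodesics. It
enumerates the galleries which might carry them, using a theorem of
Bridson that bounds the number of cells crossed by a local geodesic of
given length. An induction on dimension is needed both to compute
Bridson's constant and to say with polynomials that a path is locally
geodesic. A separate elementary procedure for dimension~$3$ appears in
\cite{ElMc3}.

We keep the first and last steps of that proof, Gromov's link condition
and Tarski's theorem, and replace what lies between them by
Lemma~\ref{lem:cells} and Theorem~\ref{thm:criterion}. The idea is that
a bound on the number of pieces in a geodesic is needed only when the
answer is yes. In that case the number of cells in the tangent cone is
such a bound. We therefore measure distances as though the bound held,
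and ask whether the result is a $\cat(0)$ metric. Galleries, Bridson's
constant, the induction on dimension and the addition of angles all drop
out.

The individual ingredients are not new. Strings come from Bridson's work
\cite[Chapter~I.7]{BrHa}, and the description of a cone by a Gram matrix
follows Moussong \cite{Mo}. Lemma~\ref{lem:cells} is folklore. It is an
instance of the passage from local to global convexity (see
\cite{BuWi}), and its local step is a variant of
\cite[Lemma~I.7.9]{BrHa}. Adiprasito and Benedetti \cite{AdBe} use
convexity in a similar way, to keep a geodesic from returning to a
vertex star. Lebedeva and Petrunin \cite{LePe} apply the midpoint
inequality to a different algorithmic problem, the embeddability of a
finite metric space in a $\cat(0)$ space, which they show to be
undecidable.

\vspace{1em}
\noindent\textbf{Outline of the Sections}\\
Sections~\ref{sec:polyhedral} and~\ref{sec:comparison} contain standard
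material, which reduces the problem to tangent cones.
Section~\ref{sec:strings} contains the geometric argument.
Section~\ref{sec:main} writes its conclusion as a formula and deduces
both theorems.

\section{Polyhedral geometry}\label{sec:polyhedral}

A finite \emph{$M_\kappa$-complex} is obtained from finitely many convex
polytopes of constant curvature $\kappa$ by identifying faces
isometrically, and it carries the intrinsic metric
\cite[Chapter~I.7]{BrHa}. As in \cite{ElMc}, a spherical cell contains no
pair of antipodal points. After rescaling we may take
$\kappa\in\{-1,0,1\}$.

\begin{conv}[Input]\label{conv:input}
A cell is given by the coordinates of its vertices in the hyperboloid,
Euclidean space or the unit sphere, and a gluing is given by its effect
on vertices. A simplicial complex may instead be given by its edge
parameters. We assume that field operations and comparisons on these
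numbers can be carried out exactly, as they can for real algebraic
numbers. Such an assumption is implicit in \cite{ElMc}, where Tarski's
algorithm is run on polynomials whose coefficients come from the metric.
Square roots require nothing further, since the sign of $p+q\sqrt r$,
for $r>0$, is determined by the signs of $p$, $q$ and $p^2-q^2r$.
\end{conv}

\begin{conv}[Subdivisions]\label{conv:subdivide}
The second barycentric subdivision of an $M_\kappa$-complex is a
simplicial $M_\kappa$-complex isometric to the original
\cite[I.7.49]{BrHa}. The barycenter of a cell is the mean of its
vertices, rescaled to lie on the hyperboloid or sphere if $\kappa\neq0$,
so this subdivision and its edge parameters can be computed. From now on
$K$ is a finite simplicial $M_\kappa$-complex. We write $a_{ij}$ for the
parameter of the edge $ij$, and $a_{ii}$ for the parameter corresponding
to length zero.
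\end{conv}

\begin{defn}[Tangent cones]\label{def:cone}
Let $v$ be a vertex of $K$ with neighbors $1,\ldots,n$. Let $\Delta$
consist of the sets $\sigma\subset\{1,\ldots,n\}$, the empty set
included, for which $\sigma\cup\{v\}$ spans a simplex. The \emph{tangent
cone} at $v$ is the union $T\subset\R^n$ of the \emph{cells}
\[
T_\sigma=\{x\in\R^n : x_i\geq0 \text{ for } i\in\sigma,\
x_i=0\text{ for } i\notin\sigma\},\qquad \sigma\in\Delta.
\]
To metrize $T_\sigma$, place the simplex on $\sigma\cup\{v\}$ in the
model space, with vertices $w_v$ and $w_i$. Put $u_i=w_i-w_v$ if
$\kappa=0$, and $u_i=w_i-a_{vi}w_v$ otherwise. The $u_i$ are linearly
independent tangent vectors at $w_v$ which point along the edges, and
their inner products are
\begin{equation}\label{eq:gram}
g_{ij}=\begin{cases}
\frac12(a_{vi}+a_{vj}-a_{ij}) & \text{if }\kappa=0,\\
\kappa\,(a_{ij}-a_{vi}a_{vj}) & \text{if }\kappa=\pm1.
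\end{cases}
\end{equation}
Set $g_{ij}=0$ when $\{i,j\}\notin\Delta$, and let
$Q(x)=\sum_{i,j}g_{ij}x_ix_j$. The map $x\mapsto\sum x_iu_i$ identifies
$T_\sigma$ with the convex Euclidean cone of tangent vectors pointing
into the simplex. The distance in this cone is
\[ |x-y|=\sqrt{Q(x-y)}. \]
We use this notation only for points in a common cell, and its value does
not depend on which common cell is chosen. The unit vectors of $T$ form a
spherical complex $L$, the \emph{link} of $v$. Its intrinsic metric $d_L$
is taken to be infinite between different components.
\end{defn}

\begin{defn}[Strings]
A \emph{$k$-string} from $x$ to $y$ in $T$ is a sequence
$x=p_0,\ldots,p_k=y$ in which any two consecutive points lie in a common
cell. Its \emph{length} is $\sum|p_{i-1}-p_i|$. Let $d_k(x,y)$ be the
infimum of the lengths of the $k$-strings from $x$ to $y$. Points may be
repeated, so $d_{k+1}\leq d_k$. Every cell contains the origin, so $d_k$
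is finite for $k\geq2$. The \emph{intrinsic metric} on $T$ is
$d=\inf_k d_k$.
\end{defn}

The \emph{Euclidean cone} over $L$ is the set $T$ with the metric $\rho$
given by
\[
\rho(s\xi,t\eta)^2=s^2+t^2-2st\cos\min\{\pi,d_L(\xi,\eta)\}
\]
for $\xi,\eta\in L$ and $s,t\geq0$; see \cite[I.5.6 and I.5.9]{BrHa}.

\begin{lem}\label{lem:cone}
The metrics $d$ and $\rho$ coincide, and $(T,d)$ is a geodesic space.
\end{lem}

\begin{proof}
For unit vectors in a common cell, $d_L$ is at most the angle between
them. Hence $\rho(x,y)\leq|x-y|$ on each cell, and summing along strings
gives $\rho\leq d$.

If $d_L(\xi,\eta)\geq\pi$, the string $s\xi,0,t\eta$ has length
$\rho(s\xi,t\eta)$. Otherwise join $\xi$ to $\eta$ by a chain of great
circle arcs, each within a cell, of total length $\theta<\pi$. The cones
over these arcs, laid side by side in the plane, form a convex sector of
angle $\theta$. The chord from $s\xi$ to $t\eta$ in this sector gives a
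string of length $(s^2+t^2-2st\cos\theta)^{1/2}$. Letting $\theta$ tend
to $d_L(\xi,\eta)$ shows that $d\leq\rho$.

Finally, $(T,d)$ is a length space in which closed balls about the
origin are compact, so it is geodesic by the Hopf--Rinow theorem
\cite[I.3.7]{BrHa}.
\end{proof}

\section{Comparison geometry}\label{sec:comparison}

We use four textbook facts. As usual, only points at distance less than
$\pi$ in a $\cat(1)$ space need be joined by a geodesic.

\begin{thm}\label{thm:facts}\leavevmode
\begin{enumerate}
\item \textup{(Gromov \cite[II.5.2]{BrHa})} A finite $M_\kappa$-complex
is locally $\cat(\kappa)$ if and only if all of its vertex links are
$\cat(1)$.
\item \textup{(Berestovskii \cite[II.3.14]{BrHa})} A metric space is
$\cat(1)$ if and only if the Euclidean cone over it is $\cat(0)$.
\item \textup{(Bruhat--Tits \cite[p.~163]{BrHa}; see also
\cite[I.5.1]{Ba})} A geodesic space is $\cat(0)$ if and only if the
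midpoint inequality
\[ 4d(z,m)^2+d(x,y)^2\leq 2d(z,x)^2+2d(z,y)^2 \]
holds for all points $x,y,z,m$ with $d(x,m)=d(m,y)=\frac12d(x,y)$.
\item \textup{(\cite[II.1.4]{BrHa})} In a $\cat(0)$ space, a locally
distance-preserving path is distance-preserving.
\end{enumerate}
\end{thm}

The first two, together with Lemma~\ref{lem:cone}, give the following.

\begin{cor}\label{cor:reduce}
The complex $K$ is locally $\cat(\kappa)$ if and only if the tangent cone
$(T,d)$ at each vertex is $\cat(0)$.
\end{cor}

\section{Shortening strings}\label{sec:strings}

The midpoint inequality cannot be tested as it stands, because the
definition of $d$ involves strings with arbitrarily many points. In this
section we replace $d$ by a single explicit $d_N$.

\begin{lem}\label{lem:cells}
If $(T,d)$ is $\cat(0)$ and $x$ and $y$ lie in a common cell, then
$d(x,y)=|x-y|$.
\end{lem}

\begin{proof}
Assume $x\neq y$, and let $I$ be a compact subsegment of the open segment
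from $x$ to $y$. The same coordinates vanish at all points of $I$, so
each cell either contains $I$ or misses it. The cells are closed and
finite in number, so there is an $\varepsilon>0$ such that
$|p-z|\geq\varepsilon$ whenever $p\in I$ and $z$ lies both in a cell
containing $I$ and in a cell missing $I$. Fix $p\in I$ and define
\[
f(z)=\begin{cases}
\min\{|p-z|,\varepsilon\} & \text{if $z$ lies in a cell containing $I$},\\
\varepsilon & \text{otherwise.}
\end{cases}
\]
On a cell containing $I$ we have $f(z)-f(z')\leq|z-z'|$, and on every
other cell $f$ is constant. Since $f(p)=0$, summing along strings gives
$d(p,z)\geq f(z)$.

It follows that $d(p,q)=|p-q|$ for all $p,q\in I$ with
$|p-q|\leq\varepsilon$. By Theorem~\ref{thm:facts}(4) the same equality
holds for the endpoints of $I$. Now let these endpoints tend to $x$ and
$y$.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $N\geq2$ be at least the number of maximal cells of $T$. Then
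$(T,d)$ is $\cat(0)$ if and only if the following hold for all
$x,y,z,m\in T$:
\begin{enumerate}
\item[(a)] $d_N(x,y)\leq d_N(x,z)+d_N(z,y)$;
\item[(b)] if $d_N(x,m)=d_N(m,y)=\frac12d_N(x,y)$, then
\[ 4d_N(z,m)^2+d_N(x,y)^2\leq 2d_N(z,x)^2+2d_N(z,y)^2. \]
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $(T,d)$ is $\cat(0)$, and let $p_0,\ldots,p_k$ be a string
with $k>N$. Two of its steps, say $p_{i-1},p_i$ and $p_{j-1},p_j$ with
$i<j$, lie in the same maximal cell. Deleting $p_i,\ldots,p_{j-1}$
therefore leaves a string with the same endpoints and fewer steps. Its
length is no greater, because $|p_{i-1}-p_j|=d(p_{i-1},p_j)$ by
Lemma~\ref{lem:cells}. Repeating this shows that $d_N=d$. Thus (a)
holds, and (b) holds by Theorem~\ref{thm:facts}(3).

Conversely, suppose that (a) and (b) hold. For any string
$p_0,\ldots,p_k$, condition (a) gives
\[ d_N(p_0,p_k)\leq\sum d_N(p_{i-1},p_i)\leq\sum|p_{i-1}-p_i|. \]
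Hence $d_N\leq d$, and again $d_N=d$. Now (b) is the midpoint inequality
for the geodesic space $(T,d)$, which is therefore $\cat(0)$.
\end{proof}

\begin{exmp}
Let $L$ be a circle made of three edges of length $\theta<\pi$. A local
geodesic in $L$ of length just under $\pi$ crosses about $\pi/\theta$
edges, so the constant used in \cite{ElMc} is unbounded as $\theta\to0$.
In Theorem~\ref{thm:criterion} we may take $N=3$ for every $\theta$. If
$3\theta<2\pi$, two opposite points of $L$ have two distinct midpoints in
$T$, and (b) fails when these are taken as $m$ and $z$.
\end{exmp}

\section{The Main Theorem}\label{sec:main}

A \emph{formula} is an expression built from polynomial equations and
inequalities with rational coefficients, using boolean connectives and
quantifiers over $\R$. Clearing denominators makes the coefficients
integers.

\begin{thm}[Tarski \cite{Ta}]\label{thm:tarski}
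There is an algorithm which converts any formula into an equivalent
formula without quantifiers.
\end{thm}

\begin{proof}[Proof of Theorem B]
Regard the edge parameters as free variables, fix a vertex $v$, and let
$N=\max\{2,\#\Delta\}$. By \eqref{eq:gram}, $Q(x)$ is a rational
polynomial in the edge parameters and the coordinates of $x$. Membership
in a cell $T_\sigma$, and hence in $T$, is expressed by linear equations
and inequalities. The statement $d_N(x,y)<t$ is thus the formula
\begin{multline*}
\exists\,p_0,\ldots,p_N\in\R^n\ \ \exists\,\ell_1,\ldots,\ell_N\geq0:
\quad p_0=x\ \wedge\ p_N=y\ \wedge\ \sum_{i=1}^N\ell_i<t\\
\wedge\ \bigwedge_{i=1}^N\Bigl(\ell_i^2=Q(p_{i-1}-p_i)\ \wedge
\bigvee_{\sigma\in\Delta}p_{i-1},p_i\in T_\sigma\Bigr),
\end{multline*}
and the statement $d_N(x,y)=r$ is the formula
\[ \forall t\ \bigl(d_N(x,y)<t\iff r<t\bigr). \]
By introducing a variable for each value of $d_N$ which occurs in (a) and
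(b), we can write ``(a) and (b) hold for all $x,y,z,m\in T$'' as a
formula $\Phi_v$ whose only free variables are edge parameters. It is
constructed from $\kappa$ and the abstract complex alone.

By Corollary~\ref{cor:reduce} and Theorem~\ref{thm:criterion}, an
$M_\kappa$-structure on $K$ is locally $\cat(\kappa)$ exactly when its
edge parameters satisfy $\bigwedge_v\Phi_v$. Applying
Theorem~\ref{thm:tarski} to this conjunction produces $\Phi$.
\end{proof}

\begin{thmA}
It is algorithmically decidable whether a given finite
$M_\kappa$-complex is locally $\cat(\kappa)$.
\end{thmA}

\begin{proof}
Subdivide the complex as in Convention~\ref{conv:subdivide}, compute
$\Phi$ by Theorem~B, and evaluate $\Phi$ at the edge parameters. The
evaluation takes finitely many arithmetic operations and comparisons.
\end{proof}

\begin{rem}[Related statements]
Three companion statements in \cite{ElMc} follow as well. First, the
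quadruples violating (a) or (b), collected over all vertices, form a
semi-algebraic set which is empty exactly when $K$ is locally
$\cat(\kappa)$. Second, for a Euclidean simplicial complex the test stays
within the field generated by the squared edge lengths. Third, one can
decide whether a finite spherical complex $L$ is globally $\cat(1)$.
After subdividing, let $\Delta$ consist of the simplices of $L$ and the
empty set, and replace \eqref{eq:gram} by $g_{ij}=a_{ij}$. Then $T$ is
the Euclidean cone over $L$, and the same test applies.
\end{rem}

Our argument says nothing about the finite lists of forbidden
configurations also considered in \cite{ElMc}. Since it relies on
quantifier elimination, it is not a practical procedure, and it does not
address the question raised there of a direct geometric algorithm above
dimension~$3$.

\end{document}
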